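# Sharp near-capacity asymptotics for streaming over discrete memoryless channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A new message arrives in every block of $n$ channel uses and must be decoded within $T$ blocks. Lee, Tan and Khisti proved that this multiplies the moderate deviations constant by exactly $T$, for output symmetric channels at rates $C-n^{-t}$ with $t<1/3$. We determine the logarithmic asymptotics of the optimal error probability for every discrete memoryless channel of positive dispersion and every vanishing backoff from capacity. The factor-$T$ law holds down to a backoff of order $\sqrt{(\log n)/n}$ and fails below it. Above this threshold, for long streams and backoff $o(1/\log n)$, we determine the error probability up to a constant factor. If some output is reachable from every input, we determine it up to a factor $1+o(1)$. Below the threshold, and even at capacity, it has order $\sqrt{(\log n)/n}$.

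## 1. Introduction

### 1.1 Setting

Logarithms are natural. Let $W$ be a discrete memoryless channel (DMC) with finite alphabets $\mathcal X,\mathcal Y$ and no unreachable outputs. Let $C$ be its capacity, $\Pi$ its set of capacity-achieving input distributions, and $Q^*>0$ its capacity-achieving output distribution. Put
$$\imath(x;y)=\log\frac{W(y|x)}{Q^*(y)},\qquad v(x)=\operatorname{Var}_{W(\cdot|x)}\imath(x;Y),\qquad v(P)=\sum_xP(x)v(x).$$
We assume that the dispersion $\nu=\min_{P\in\Pi}v(P)$ is positive. The sphere-packing exponent is
$$E(R)=\max_PE(R,P),\qquad E(R,P)=\min_{V:\,I(P,V)\le R}D(V\|W|P).$$

The model is that of [1]. The messages $G_1,\dots,G_S$ are independent and uniform on $[1:M]$. In block $k\le S+T-1$ the encoder sends $\mathbf X_k\in\mathcal X^n$, a deterministic function of $G^{\min(k,S)}$. The decoder estimates $G_k$ from $\mathbf Y_1,\dots,\mathbf Y_{k+T-1}$. We allow $S=\infty$.

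Let $\epsilon^*$ be the infimum over codes of $\sup_k\Pr(\hat G_k\ne G_k)$. Our results also hold for the average over $k$ (the upper limit of averages if $S=\infty$), because we prove achievability for the supremum and converses for the average.

The delay $T\ge2$ is fixed, $n\to\infty$, and $M,S$ depend on $n$. Write
$$R=\frac{\log M}{n}=C-\rho,\qquad L=\rho\sqrt{\frac n\nu},\qquad \omega=\sqrt{\frac{\nu\log n}{n}},\qquad \Gamma_i=\frac{e^{-inE(R)}}{\sqrt{2\pi i}\,L},\qquad \Gamma=\Gamma_T.$$
The standard normal density and upper tail are $\varphi$ and $\bar\Phi$.

### 1.2 Previous results

For block codes, $-\log\epsilon^*\sim L^2/2$ whenever $\rho\to0$ and $L\to\infty$. This is due to Altuğ and Wagner [3] and Polyanskiy and Verdú [4].

For infinite streams with the average criterion, Lee, Tan and Khisti [2] proved $-\log\epsilon^*\ge(1-o(1))TL^2/2$ in the same regime. For fixed $L>0$ they obtained the asymptotic upper bound $\sum_{j\ge T}\bar\Phi(\sqrt jL)$ on the error probability.

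The best converse near capacity that I know of is in the main theorem of [1]. That theorem gives $-\log\epsilon^*\sim TL^2/2$ provided that

- $W$ is output symmetric;
- $\rho=n^{-t}$ with $0<t<1/3$;
- $S\rho\to\infty$ and $\log S=o(n\rho^2)$.

At a fixed rate below capacity, Sahai [5] bounded the fixed-delay exponent by the Haroutunian exponent. Palaiyanur and Sahai [6] improved this to the sphere-packing exponent. Su et al. [7] analysed one code family exactly, namely random linear streaming codes on erasure channels.

### 1.3 New results

**Theorem 1 (all channels and all scalings).** If $0\le\rho\to0$ and $S\max\{\rho,\omega\}\to\infty$, then
$$-\log\epsilon^*\sim\max\Big\{\frac{Tn\rho^2}{2\nu},\ \frac12\log n\Big\}.$$

This contains the theorem of [1] and removes the symmetry assumption, the restriction $t<1/3$, and the upper bound on $S$. It also shows that the factor-$T$ law holds if and only if $\liminf TL^2/\log n\ge1$. So the law is false on part of the moderate deviations regime.

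**Theorem 2 (sharp asymptotics).** Suppose $\rho>0$, $\rho\log n\to0$, $TL^2-\log n\to\infty$ and $S/(n\rho)\to\infty$. There is $\kappa\in(0,1]$, depending only on $W$, such that
$$(\kappa-o(1))\frac{\Gamma}{T}\le\epsilon^*\le(1+o(1))\frac{\Gamma}{T}.$$
If some output has positive probability under every input, one can take $\kappa=1$, so that
$$\epsilon^*\sim\frac1T\sqrt{\frac{\nu}{2\pi Tn\rho^2}}\;e^{-TnE(R)}.$$
If also $n\rho^3\to0$, this reads $\epsilon^*\sim\frac1T\bar\Phi(\sqrt TL)$.

The rate conditions cover $\rho=n^{-t}$ for every $0<t<1/2$. The condition for $\kappa=1$ covers all strictly positive channels and all erasure channels. It also covers every binary-input channel with $\nu>0$, since two rows with disjoint supports give $\nu=0$.

**Theorem 3 (below the threshold).** If $\rho/\omega\to c\in(-\infty,T^{-1/2})$ and $S\omega\to\infty$, then
$$\frac1{\sqrt T}-c\ \le\ \liminf\frac{C\epsilon^*}{\omega}\ \le\ \limsup\frac{C\epsilon^*}{\omega}\ \le\ \frac1{\sqrt{T-1}}-c .$$

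In particular, $\epsilon^*\asymp\sqrt{(\log n)/n}$ throughout the central limit regime $\rho=O(n^{-1/2})$, where the bound of [2] does not vanish.

### 1.4 Method and credit

The converses bound the logarithmic loss of a smoothed decoder under a test channel. For Theorem 2 we average over periodic test channels. We then compare the cost of repairing output symbols at random with the likelihood gained by the repair.

Several ingredients are borrowed. Giving past messages to the decoder is from [5, 1], and type-dependent test channels are from [6]. Combining blowing-up with Fano's inequality goes back to [8], and smoothing decoding sets by a Markov kernel is used in [9]. Periodic test channels are familiar from burst-erasure converses [10]. Discarding messages to gain rate appears in variable-length coding [11]. Our tree code follows [2], with a Fano-type metric and the classical cycle argument for random walks.

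Besides the Berry–Esseen, Hoeffding, Chernoff and Donsker–Varadhan inequalities, we use three published facts.

**(F1)** [12, Theorem 1]. There is $\alpha>0$ such that $I(P,W)\le C-\alpha\operatorname{dist}(P,\Pi)^2$ for $P$ near $\Pi$.

**(F2)** [13, 14]. The real field with exponentiation is o-minimal. Hence a real function definable in it, and defined to the left of a point, is twice continuously differentiable with monotone second derivative on some open interval ending at that point.

**(F3)** A consequence of Talagrand's convex distance inequality [15, Theorem 4.1.1]. For a product law $\mathsf W$ on $\mathcal Y^m$ and a set $\mathcal D$, the Hamming distance satisfies $\mathbb E_{\mathsf W}\exp\{d_H(Y,\mathcal D)^2/(4m)\}\le1/\mathsf W(\mathcal D)$.

## 2. Tilted channels

**Lemma 4.** Let $\rho=C-R\downarrow0$. Parts (a) and (b) hold uniformly over $P$ with $I(P,W)>R$.

(a) There are $\lambda_P>0$ and a channel $V_P$, with $Q_P:=PV_P\to Q^*$, such that
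$$V_P(y|x)\propto W(y|x)^{\frac1{1+\lambda_P}}Q_P(y)^{\frac{\lambda_P}{1+\lambda_P}},\qquad I(P,V_P)=R,\qquad D(V_P\|W|P)=E(R,P).$$
The channel $V_P$ minimizes $D(V\|W|P)+\lambda_PI(P,V)$, and $\log(V_P/W)=O(\rho)$ on the support of $W$.

(b) We have $v(P)\ge\nu-o(1)$ and
$$-\partial_RE(R,P)=\lambda_P\sim\frac{I(P,W)-R}{v(P)},\qquad \partial_R^2E(R,P)\sim\frac1{v(P)},\qquad E(R,P)\sim\frac{(I(P,W)-R)^2}{2v(P)}.$$

(c) We have $E(R)=\rho^2/(2\nu)+O(\rho^3)$, $E''(R)\to1/\nu$, and $\lambda:=-E'(R)\sim\rho/\nu$.

*Proof.* By compactness these $P$ approach $\Pi$. Hence $PW\to Q^*$ and $v(P)\ge\nu-o(1)$.

For a positive vector $Q$, let $V_{s,Q}(y|x)\propto W(y|x)^{1/(1+s)}Q(y)^{s/(1+s)}$. At $s=0$ the equation $Q-PV_{s,Q}=0$ has solution $Q=PW$, and its Jacobian in $Q$ is the identity. The implicit function theorem and compactness give a solution that is smooth in $(s,P)$ for $s$ near $0$ and $P$ near $\Pi$. Call the resulting channel $V_s$.

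For $s\ge0$, the function $D(V\|W|P)+sI(P,V)$ is convex in $V$. The channel $V_s$ is a stationary point, hence a minimizer, because $\log(V_s/W)+s\log(V_s/PV_s)$ is constant on the support of each row. Differentiation gives
$$\partial_sI(P,V_s)=-\tilde v(P)+O(s),\qquad \tilde v(P):=\sum_xP(x)\operatorname{Var}_{W(\cdot|x)}\log\frac{W(Y|x)}{PW(Y)}.$$
The function $\tilde v$ is Lipschitz near $\Pi$ and equals $v$ on $\Pi$.

So there is a unique small $s=\lambda_P$ with $I(P,V_s)=R$, and it is smooth in $R$. The minimizing property gives (a), and shows that $-\lambda_P$ is a subgradient of $E(\cdot,P)$ at $R$. Being continuous in $R$, it is the derivative. Thus $\partial_R^2E(R,P)=1/\tilde v(P)+O(\rho)$. Integrating from $R=I(P,W)$ gives (b), and more precisely
$$E(R,P)=(1+O(\rho))\frac{(I(P,W)-R)^2}{2\tilde v(P)}.$$

Let $t=\operatorname{dist}(P,\Pi)$. By (F1),
$$(I(P,W)-R)\sqrt{\nu/\tilde v(P)}\le(\rho-\alpha t^2)(1+O(t))\le\rho+O(\rho^2).$$
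The left side equals $\rho$ for a $P\in\Pi$ attaining $\nu$. This proves the expansion in (c).

The function $E$ is defined by a maximum and a minimum over finitely many real variables, using arithmetic and logarithms. By (F2), $E''$ exists to the left of $C$ and has a possibly infinite limit there. That limit is $1/\nu$, because $E(C-3\rho)-2E(C-2\rho)+E(C-\rho)\sim\rho^2/\nu$. Since $E=O(\rho^2)$, it follows that $E'\to0$ and $-E'\sim\rho/\nu$. ∎

If $I(P,W)\le R$, put $V_P=W$ and $Q_P=PW$. Define the block channel
$$K^R(\cdot|\mathbf x)=V_P^n(\cdot|\mathbf x),\qquad P=\text{the type of }\mathbf x.$$
Then $D(K^R(\cdot|\mathbf x)\|Q_P^n)\le nR$. Under $K^R$, the ratio $\log(K^R/W^n)$ is a sum of $n$ independent terms of size $O(\rho)$, with total mean $nE(R,P)$.

Put $\ell=|\mathcal X|\log(n+1)$. If a block channel satisfies $D(K(\cdot|\mathbf x)\|\Omega_P)\le c$ for laws $\Omega_P$ depending only on the type of $\mathbf x$, then
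$$\operatorname{cap}(K)\le c+\ell. \tag{1}$$
This follows by comparing with the uniform mixture of the $\Omega_P$.

For $\mathbf x$ of type $P$ with $I(P,W)>R$, define
$$Z(\mathbf x,\mathbf y)=nR-\log\frac{V_P^n(\mathbf y|\mathbf x)}{Q_P^n(\mathbf y)}.$$
Under $V_P^n$, this is a sum of independent bounded terms, with mean $0$ and variance $n(v(P)+o(1))$. The quantity $\log(V_P^n/W^n)-\lambda_PZ$ is constant on the support, so it equals its mean. Therefore, on the support,
$$W^n(\mathbf y|\mathbf x)=V_P^n(\mathbf y|\mathbf x)\,e^{-nE(R,P)-\lambda_PZ}. \tag{2}$$

Now suppose $L\to\infty$ and put $\sigma=\sqrt{n\nu}$, so that $\lambda\sigma\sim L$. Call $P$ **critical** if $nE(R,P)\ge nE(R)-L^{3/2}$. For critical $P$, Lemma 4 forces
$$I(P,W)-R\sim\rho,\qquad v(P)\to\nu,\qquad\lambda_P\sim\lambda. \tag{3}$$
Fix $B$ and expand both sides of $nE(R-z/n,P)\le nE(R-z/n)$ for $|z|\le B\sigma$. Both second-order terms equal $z^2/(2\sigma^2)+o(1)$. Hence, uniformly over critical $P$,
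$$nE(R,P)+\lambda_Pz\le nE(R)+\lambda z+o(1)\qquad(|z|\le B\sigma). \tag{4}$$

## 3. Achievability

### 3.1 A tree code

In the next proposition $R$ is a design rate, and $T=1$ is allowed.

**Proposition 5.** Let $R=C-\rho$ with $\rho\to0$ and $L\to\infty$, and let $\log M'\le nR-\ell$. Let $U_1,U_2,\dots$ be packets in $[1:M']$ with $\Pr(U^j=u^j)\le\beta^j$ for all $j<S$ and all $u^j$, where $\beta=o(\Gamma)$. Then some deterministic streaming code of delay $T$ satisfies
$$\sup_{k\le S}\Pr(\hat U_k\ne U_k)\le(1+o(1))\Gamma/T.$$

*Proof.* **The type.** Let $P'$ maximize $E(R,\cdot)$, and let $P$ be an $n$-type within $O(1/n)$ of $P'$. By (3), $I(P,W)>R$. By the minimizing property of $V_{P'}$,
$$E(R)\le D(V_P\|W|P')+\lambda_{P'}\big(I(P',V_P)-R\big)=E(R,P)+O(\rho/n).$$
So $nE(R,P)=nE(R)+o(1)$, and $P$ is critical.

**The code.** Give each node $u^j$ of the $M'$-ary tree an independent codeword $\mathbf x(u^j)$, uniform on the type class of $P$. In block $j$ send $\mathbf x(U^j)$. The score of a node is $-Z(\mathbf x(u^j),\mathbf Y_j)$, and scores add along paths.

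At time $k+T-1$, decode $U_1,\dots,U_k$ afresh and in order. To decode $U_j$, consider all nonempty paths that start below $\hat U^{j-1}$ and end at depth at most $k+T-1$. Output the first symbol of a path of highest score.

Let $\mathcal E_{j,l}$ be the following event: among paths of length at most $l$ below $U^{j-1}$, one with a wrong first symbol scores at least as much as every true one. An error in $U_k$ implies $\mathcal E_{j,k+T-j}$ for some $j\le k$.

**The ensemble error.** Fix the packet sequence. A codeword independent of $\mathbf Y_j$ satisfies $\mathbb Ee^{-Z}\le e^{\ell-nR}\le1/M'$, because the uniform law on the type class is at most $e^\ell P^n$. So, given the true codewords and the outputs, the expected sum of $e^{\text{score}}$ over the wrong paths is at most $l$.

Let $Z_1,Z_2,\dots$ be the i.i.d. values of $Z$ along the true path, and put $Z^{(i)}=Z_1+\dots+Z_i$. By Markov's inequality,
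$$\Pr(\mathcal E_{j,l})\le p_l:=\mathbb E\min\big\{1,\,l\,e^{\min_{i\le l}Z^{(i)}}\big\}=\Pr\Big(\min_{1\le i\le l}Z^{(i)}\ge-\xi-\log l\Big),$$
where $\xi$ is an independent standard exponential variable.

For $y\ge0$, (2) gives
$$\Pr(Z^{(i)}\ge-y)=e^{\lambda_Py-inE(R,P)}\;\mathbb E_{V_P}\big[e^{-\lambda_P(Z^{(i)}+y)};\,Z^{(i)}+y\ge0\big].$$
The last expectation is at most $1$. Hence $p_l\le2le^{-lnE(R,P)}$ for all $l$ and large $n$, and so
$$\sum_{l>T}p_l=o(\Gamma),\qquad\sum_{l>T}\sqrt{p_l}=o(\sqrt\Gamma). \tag{5}$$
For $i\le T$, Berry–Esseen and (3) bound the same expectation by $(1+o(1))/(\sqrt{2\pi i}\,L)+O(n^{-1/2})$, uniformly in $y$. Since $L=o(\sqrt n)$,
$$\Pr(Z^{(i)}\ge-y)\le(1+o(1))e^{\lambda_Py}\,\Gamma_i. \tag{6}$$

For $a\in[1:T]$, let $\mathcal C_a$ be the event that all partial sums of the cyclic rotation of $(Z_1,\dots,Z_T)$ starting at $a$ are at least $-y$. These events are equally likely, and each implies $Z^{(T)}\ge-y$. If two of them occur, then two complementary arcs both have sum at least $-y$. By (6) and independence, this has probability $O(e^{2\lambda_Py}\Gamma/L)$. Bonferroni's inequality now gives $T\Pr(\mathcal C_1)\le(1+o(1))e^{2\lambda_Py}\Gamma$. Averaging over $y=\xi+\log T$ yields
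$$p_T\le(1+o(1))\Gamma/T. \tag{7}$$

**One codebook for all $k$.** Let $\pi_{j,l}$ be the probability of $\mathcal E_{j,l}$ given the codebook. It is an average, with weights $\Pr(U^{j-1}=u^{j-1})$, of $[0,1]$-valued functions of disjoint subtrees, each with mean at most $p_l$. Thus $\operatorname{Var}\pi_{j,l}\le\beta^{j-1}p_l$ for $j\le S$, and
$$\mathbb E\sup_{2\le j\le S}(\pi_{j,l}-p_l)^+\le\sqrt{2\beta p_l}.$$
Every packet has error probability at most $\max\{\pi_{1,T},p_T\}+\Delta$, where
$$\Delta=\sum_{l>T}(\pi_{1,l}+p_l)+\sum_{l\ge T}\sup_{2\le j\le S}(\pi_{j,l}-p_l)^+.$$
By (5), (7) and $\beta=o(\Gamma)$, we have $\mathbb E\Delta=o(\Gamma)$.

Fix $\eta>0$. By Markov's inequality, $\pi_{1,T}\le(1+\eta)p_T$ with probability at least $\eta/(1+\eta)$, while $\Delta\le\eta\Gamma$ with probability tending to $1$. Some codebook satisfies both. Let $\eta\downarrow0$. ∎

Apply the proposition with $U_k=G_k$, constant packets after time $S$, $\beta=1/M$, and design rate $R+\ell/n$. The change of rate alters $nE(R)$ by $O(\rho\log n)$. This proves the upper bound in Theorem 2, and achievability in Theorem 1 when $TL^2\ge\log n$.

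### 3.2 The upper bound in Theorem 3

We discard one message in every $m$ and spread the others over $m$ packets. Fix $c'>0$ with $1<(T-1)c'^2<2$, and put
$$m=\Big\lfloor\frac{C}{(c'-c)\omega}\Big\rfloor.$$
Write each message as $m$ digits in base $\lceil M^{1/m}\rceil$. Treat messages with index outside $[1:S]$ as constants.

Divide the integers into frames of $m$ consecutive indices, each ending at an index congruent to $G_1$ modulo $m$. Discard the last message of each frame. Put the remaining $m(m-1)$ digits, in order, into the frame's $m$ packets, with $m-1$ digits in each.

Within a frame, packet $j$ uses only messages up to $j$, because $j(m-1)\le jm$. Message $j\le m-1$ lies in packets $j$ and $j+1$, because $jm\le(j+1)(m-1)$.

Append $G_1\bmod m$ and $G_k\bmod n$ to packet $k\ge1$, and call the result $U_k$. Then $U_k$ is a function of $G^k$, and $\Pr(U^j=u^j)\le(2/n)^j$ for $j\le S$. The packet alphabet has size $M'$ with
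$$\log M'=(1-1/m)\log M+O(m+\log n)=n\big(C-(c'+o(1))\omega\big).$$

Apply Proposition 5 to the first $S+1$ packets, with delay $T-1$. At this rate $\Gamma_{T-1}=n^{-(T-1)c'^2/2+o(1)}$, which is much larger than $2/n$ and is $o(\omega)$. So every packet has error probability $o(\omega)$.

Both $U_k$ and $U_{k+1}$ are decoded by time $k+T-1$. They determine $G_k$ unless it was discarded, which has probability at most $1/m+1/M$. Hence, for every $k$,
$$\Pr(\hat G_k\ne G_k)\le(c'-c+o(1))\,\omega/C.$$
Letting $c'\downarrow(T-1)^{-1/2}$ proves the upper bound.

This argument works for every $c<(T-1)^{-1/2}$. Passing to subsequences, it gives $\epsilon^*=O(\omega)$ whenever $0\le\rho\le\omega/\sqrt T$. This completes achievability in Theorem 1.

## 4. The converses in Theorems 1 and 3

Take a code within $e^{-n}$ of optimal for the average criterion. Let $N=S$ if $S$ is finite, and otherwise take a sufficiently large $N\ge n^2$. The average error probability $\epsilon$ of the first $N$ messages then satisfies $\epsilon\le\epsilon^*+2e^{-n}$. It suffices to bound $\epsilon$ from below.

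Let $G$ denote all the messages. The **window** of message $k$ is $Y=(\mathbf Y_k,\dots,\mathbf Y_{k+T-1})$. Given $G^{k-1}$, the earlier outputs are independent of $(G_k,Y)$. So the maximum a posteriori estimator $\psi_k(G^{k-1},Y)$ for the channel $W$ is at least as good as the given decoder.

For given $(k,G)$, let $\mathsf W$ be the product law of the window, and put $\mathcal D=\{y:\psi_k(G^{k-1},y)=G_k\}$. From now on $k$ is uniform on $[1:N]$, so that
$$\mathbb E\,\mathsf W(\mathcal D^c)\le\epsilon. \tag{8}$$

Let $\mathcal J$ consist of the following Markov kernels on $\mathcal Y^{Tn}$:

- the identity;
- $J_0$, which independently resamples each coordinate uniformly with probability $1/(Tn)$;
- for outputs $a\ne b$ and $d\in[1:n]$, the kernel $J_{a,b,d}$, which independently changes each $a$ in the first block to $b$ with probability $d/n$.

Define the loss
$$h=\min\Big\{\log M,\ \min_{J\in\mathcal J}\log\frac1{J(Y,\mathcal D)}\Big\}.$$
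It vanishes when $Y\in\mathcal D$. The next two lemmas bound its mean from below and above when $Y$ comes from a test channel.

**Lemma 6.** If the blocks pass through independent block channels $K_1,K_2,\dots$, then
$$\mathbb Eh\ge\frac1N\sum_{j=1}^N\big(\log M-\operatorname{cap}(K_j)\big)-O(\log n+n/N).$$

*Proof.* Let $q_k(\cdot|G^{k-1},Y)$ be the equal-weight mixture of the uniform law on $[1:M]$ and the laws of $\psi_k(G^{k-1},Y')$ with $Y'\sim J(Y,\cdot)$, $J\in\mathcal J$. Since $|\mathcal J|=O(n)$, we have $-\log q_k(G_k|G^{k-1},Y)\le h+O(\log n)$. Expected logarithmic loss is at least conditional entropy, so
$$N\big(\mathbb Eh+O(\log n)\big)\ge\sum_{k=1}^NH(G_k|G^{k-1},\mathbf Y^{N+T-1})\ge N\log M-\sum_{j=1}^{N+T-1}\operatorname{cap}(K_j).$$
The last $T-1$ capacities are $O(n)$. ∎

**Lemma 7.** Suppose that, given $(k,G)$, the window has a law $\mathsf K$ with $D(\mathsf K\|\mathsf W)\le\Delta$. Then for every event $\mathcal F$,
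$$\mathbb E[h;\mathcal F]\le\epsilon\log M+O(1)+O(\log n)\sqrt{n(\Delta+\log n)\Pr(\mathcal F)}.$$

*Proof.* By (8), the event $\mathsf W(\mathcal D)<1/n$ has probability at most $\epsilon/(1-1/n)$. It contributes at most $\epsilon\log M+O(1)$.

For the other $(k,G)$, (F3) and the Donsker–Varadhan inequality give
$$\mathbb E_{\mathsf K}\,d_H(Y,\mathcal D)^2\le4Tn(\Delta+\log n).$$
Also $J_0(y,\mathcal D)\ge\frac14(Tn|\mathcal Y|)^{-d_H(y,\mathcal D)}$, so $h\le\log4+O(\log n)\,d_H(Y,\mathcal D)$. Apply Cauchy–Schwarz. ∎

**Proposition 8.** Fix $\eta>0$. Let $r\to0$ with $\liminf r/\omega>0$ and $Nr\to\infty$. If $\epsilon\le\exp\{-(1+\eta)Tnr^2/(2\nu)\}$, then
$$\epsilon\log M\ge n(r-\rho)-o(nr).$$

*Proof.* Pass every block through $K^{C-r}$. By (1) and Lemma 6, $\mathbb Eh\ge n(r-\rho)-o(nr)$.

Given $(k,G)$, the ratio $\log(\mathsf K/\mathsf W)$ is a sum of $Tn$ independent terms of size $O(r)$. Its mean is at most $TnE(C-r)\sim Tnr^2/(2\nu)$. By Hoeffding's inequality, it exceeds $(1+\eta/2)Tnr^2/(2\nu)$ with probability at most $e^{-c_0nr^2}$, for some $c_0>0$. With (8), this gives
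$$\Pr(Y\notin\mathcal D)\le\epsilon\,e^{(1+\eta/2)Tnr^2/(2\nu)}+e^{-c_0nr^2}\le n^{-c_1}$$
for some $c_1>0$ and large $n$. Lemma 7, with $\mathcal F=\{Y\notin\mathcal D\}$ and $\Delta=O(nr^2)$, gives $\mathbb Eh\le\epsilon\log M+o(nr)$. ∎

*Converse in Theorem 1.* Take $r=(1+\eta)\max\{\rho,\omega/\sqrt T\}$. Suppose that along a subsequence
$$\epsilon\le\exp\big\{-\tfrac12(1+\eta)^3\max\{TL^2,\log n\}\big\}.$$
Then $\epsilon\log M=O(\sqrt n)=o(nr)$. This contradicts Proposition 8, since $r-\rho\ge\eta r/(1+\eta)$. Let $\eta\downarrow0$. ∎

*Converse in Theorem 3.* Take $r=c''\omega$ with $\max\{c,0\}<c''<T^{-1/2}$. By §3.2, $\epsilon=O(\omega)$, so Proposition 8 applies for small $\eta$. It gives $C\epsilon\ge(c''-c-o(1))\omega$. Let $c''\uparrow T^{-1/2}$. ∎

## 5. The converse in Theorem 2

We may assume $\epsilon\le\Gamma$. The hypotheses and Lemma 4(c) give
$$\log n=O(L^2),\qquad\lambda(\log n+n/N)\to0,\qquad\lambda\epsilon\log M=O\big(\sqrt n\,e^{-TnE(R)}\big)\to0. \tag{9}$$
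For the last limit, use $nE(R)=L^2/2+o(1)$ when $TL^2\le2\log n$, and $nE(R)\sim L^2/2$ otherwise.

Fix $\delta\in(0,1)$ and $B>0$. Implied constants may depend on them. Call a quantity **negligible** if it is $O(L^{-A})$ for every $A$, uniformly in the code and in $(k,G)$.

### 5.1 Test channels

Put $w=\delta/\lambda$, so that $w/\sigma\sim\delta/L$. For $z\in w\mathbb Z$ with $|z|\le B\sigma$, define the weight
$$\mu(z)=\frac w\sigma\,\varphi(z/\sigma)\,e^{-nE(R)-\lambda z}.$$
We define a block channel $K_z$ according to the type $P$ of its input $\mathbf x$.

**If $P$ is critical,** let $K_z(\cdot|\mathbf x)$ be $V_P^n(\cdot|\mathbf x)$ conditioned on $z\le Z<z+w$. Since $w\to\infty$, Berry–Esseen shows that this event has probability $(1+o(1))(w/\sigma)\varphi(z/\sigma)\asymp1/L$, uniformly in $z$. On it, (2)–(4) give
$$W^n\ge V_P^n\,e^{-nE(R)-\lambda z-\delta-o(1)}.$$
These events are disjoint for different $z$. Hence, for large $n$,
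$$K_z\le O(L)\,V_P^n,\qquad\sum_z\mu(z)K_z\le e^{2\delta}W^n,\qquad\log\frac{K_z}{W^n}\le nE(R)+O(L). \tag{10}$$
Also $D(K_z(\cdot|\mathbf x)\|Q_P^n)\le\log M-z+O(\log L)$.

**If $P$ is not critical,** let $K_z(\cdot|\mathbf x)=K^{R'}(\cdot|\mathbf x)$, where $R'=R-B\sigma/n$. The function $E(\cdot,P)$ is $O(\rho)$-Lipschitz on $[R',R]$, so $nE(R',P)\le nE(R)-L^{3/2}+O(L)$. By Hoeffding's inequality, for some $c_0>0$,
$$K_z\Big(\log\frac{K_z}{W^n}>nE(R)-\tfrac12L^{3/2}\Big)\le e^{-c_0L}. \tag{11}$$

Since $nR'\le\log M-z$, applying (1) to both cases gives
$$\operatorname{cap}(K_z)\le\log M-z+O(\log n). \tag{12}$$

### 5.2 A lower bound on the loss

Let $\mathcal Z$ be the set of vectors $\mathbf z=(z_1,\dots,z_T)$ of grid points with $s(\mathbf z):=\sum_jz_j\ge0$. Put $\mu(\mathbf z)=\prod_j\mu(z_j)$ and $\bar\mu=\sum_{\mathbf z\in\mathcal Z}\mu(\mathbf z)$.

For each fixed integer $l\ge0$, a Riemann sum in $z_1/\sigma,\dots,z_{T-1}/\sigma$ gives
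$$\sum_{s(\mathbf z)=lw}\mu(\mathbf z)=(\alpha_B+o(1))\,\delta e^{-\delta l}\,\Gamma.$$
Here
$$\alpha_B=\sqrt{2\pi T}\int\prod_{j=1}^T\varphi(t_j)\mathbf 1\{|t_j|\le B\}\,dt_1\cdots dt_{T-1},\qquad t_T=-\sum_{j<T}t_j,$$
and $\alpha_B\uparrow1$ as $B\to\infty$. The same sum is $O(e^{-\delta l}\Gamma)$ uniformly in $l$. We have $\delta\sum_le^{-\delta l}<2$ and $\delta^2\sum_lle^{-\delta l}\ge e^{-\delta}$. So dominated convergence gives, for large $n$,
$$\bar\mu\asymp\Gamma,\qquad\bar\mu\le2\Gamma,\qquad\sum_{\mathbf z\in\mathcal Z}\mu(\mathbf z)\,\lambda s(\mathbf z)\ge(\alpha_Be^{-\delta}-o(1))\Gamma. \tag{13}$$

Our test experiment draws $\mathbf z\in\mathcal Z$ with probability $\mu(\mathbf z)/\bar\mu$, independently of $(k,G)$. It extends $\mathbf z$ periodically and passes block $j$ through $K_{z_j}$. By Lemma 6, (12) and (9),
$$\mathbb E[h\,|\,\mathbf z]\ge s(\mathbf z)/T-o(1/\lambda).$$
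Together with (13), this yields
$$\lambda\bar\mu\,\mathbb Eh\ge(\alpha_Be^{-\delta}-o(1))\,\Gamma/T. \tag{14}$$

The law of $\mathbf z$ is invariant under cyclic shifts. So, given $(k,G)$, the window has law
$$\mathsf K=\frac1{\bar\mu}\sum_{\mathbf z\in\mathcal Z}\mu(\mathbf z)\bigotimes_{j=1}^TK_{z_j}(\cdot|\mathbf X_{k+j-1}).$$
By convexity and §5.1, $D(\mathsf K\|\mathsf W)=O(L^2)$.

### 5.3 The tail of the loss

A **move** is a triple $(a,b,\theta)$, where $a\ne b$ are outputs and $\theta\in[0,\infty)^{\mathcal X}$ satisfies $\theta_x=0$ unless $W(a|x)W(b|x)>0$. Its gain and cost at $P$ are
$$\gamma=\sum_{x:\theta_x>0}P(x)W(a|x)\,\theta_x\big[\imath(x;b)-\imath(x;a)\big],\qquad\chi=\sum_xP(x)W(a|x)\big[\theta_x\log\theta_x-\theta_x+1\big].$$

**Lemma 9.** There are $\gamma_0>0$, $\kappa\in(0,1]$ and a finite list of moves such that, for every $P\in\Pi$, some listed move has $\gamma\ge\gamma_0$ and $\gamma\ge\kappa\chi$. If some output is reachable from every input, one can take $\kappa=1$.

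*Proof.* Some $x_0$ has $P(x_0)v(x_0)\ge\nu/|\mathcal X|$. Choose $a,b$ in the support of $W(\cdot|x_0)$ with $\imath(x_0;b)>\imath(x_0;a)$, and let $\theta$ be the indicator of $x_0$. Then $\gamma$ is at least a positive constant $\gamma_0$, and $\chi\le1$. Take $\kappa=\min\{1,\gamma_0\}$.

Now suppose $W(a|x)>0$ for all $x$. For an output $b$, put $\theta_x=e^{\imath(x;b)-\imath(x;a)}$. Writing $P_{X|y}$ for the posterior, we have $P(x)W(a|x)\theta_x=Q^*(a)P_{X|b}(x)$. Hence
$$\chi=\gamma=Q^*(a)\,D(P_{X|b}\|P_{X|a}).$$
Finally,
$$\sum_bQ^*(b)D(P_{X|b}\|P_{X|a})=C+D(P\|P_{X|a})\ge C>0,$$
so some $b\ne a$ has $\gamma\ge Q^*(a)C$. ∎

Put $u_0=\delta/\lambda$ and $u_1=\sqrt L/\lambda$.

**Lemma 10.** For all $(k,G)$, uniformly in $u\in[u_0,u_1]$,
$$\mathsf K(h>u)\le\frac{e^{2T\delta}}{\bar\mu}\,e^{-(1-\delta)\kappa\lambda u}\,\mathsf W(\mathcal D^c)+\text{negligible}.$$

*Proof.* Suppose first that the window contains a block that is not critical. For each $\mathbf z$, apply (10) to the critical blocks and (11) to the others. This gives
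$$\mathsf K(h>0)\le\mathsf K(\mathcal D^c)\le e^{TnE(R)-L^{3/2}/2+O(L)}\,\mathsf W(\mathcal D^c)+Te^{-c_0L}.$$
The claim follows, since $e^{TnE(R)}\le1/\bar\mu$ and $\lambda u\le\sqrt L$.

Now suppose all $T$ blocks are critical. Let $\mathsf V$ be the product of their laws $V_P^n$. By (10),
$$\mathsf K\le O(L^T)\,\mathsf V,\qquad\mathsf K\le e^{2T\delta}\,\mathsf W/\bar\mu. \tag{15}$$

**The repair.** Let $P$ be the type of the first block and $P^\circ$ a nearest point of $\Pi$, so that $P-P^\circ\to0$. Take the move given by Lemma 9 for $P^\circ$, with gain $\gamma$ and cost $\chi$. Put
$$d=\lfloor(1-\delta/2)\kappa u/\gamma\rfloor,\qquad\tau=d/n,\qquad J=J_{a,b,d}.$$
Then $d\asymp u$, $d/\log n\to\infty$, and $\tau=o(\lambda)$.

Let $\tilde J$ be the kernel that independently changes each $a$ in the first block to $b$ with probability $\tau\theta_x$, where $x$ is the input at that position. Draw $Y'\sim\tilde J(Y,\cdot)$. Let $\mathsf V'$ be the law of $Y'$ when $Y\sim\mathsf V$. It is a product law with the same support as $\mathsf V$ and $\mathsf W$. With $f=\mathsf W/\mathsf V$, define
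$$\Lambda_1=\log\frac{\tilde J(Y,Y')}{J(Y,Y')},\qquad\Lambda_2=\log\frac{f(Y')}{f(Y)},\qquad\Lambda_3=\log\frac{\mathsf V'(Y')}{\mathsf V(Y')}.$$

**Typical values under $\mathsf V\otimes\tilde J$.** Let $A_x$ count the positions in the first block with input $x$ and output $a$. Let $F_x$ count those that are changed. By the definition of the kernels and Lemma 4(a),
$$\Lambda_1=\sum_x\Big[F_x\log\theta_x+(A_x-F_x)\log\frac{1-\tau\theta_x}{1-\tau}\Big],\qquad\Lambda_2=\frac{\lambda_P}{1+\lambda_P}\sum_xF_x\log\frac{W(b|x)Q_P(a)}{W(a|x)Q_P(b)},$$
where products with the factor $F_x=0$ are read as zero.

Fix $\eta>0$. The counts are binomial. By Chernoff's bound, outside an event of probability $O(e^{-c_2d})$ with $c_2>0$, every $x$ satisfies
$$|A_x-nP^\circ(x)W(a|x)|\le\eta n,\qquad|F_x-dP^\circ(x)W(a|x)\theta_x|\le\eta d.$$
The exceptional probability is negligible because $d/\log n\to\infty$. When these bounds hold,
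$$\Lambda_1\le d(\chi+O(\eta)),\qquad\Lambda_2\ge\lambda d(\gamma-O(\eta)).$$

The variable $\Lambda_3$ is a sum of $n$ independent terms, each of size $O(\tau)$ and mean $O(\tau^2)$. Its mean is therefore $O(\tau d)=o(\lambda d)$. By Hoeffding's inequality, $\Lambda_3\le\eta\lambda d$ except with probability $e^{-c_3n\lambda^2}$, where $c_3>0$. This is negligible because $n\lambda^2\asymp L^2$.

By the choice of $d$, we have $d\chi\le(1-\delta/2)u$ and $d\gamma\sim(1-\delta/2)\kappa u$. So, for small enough $\eta$, the event
$$\mathcal G=\big\{\Lambda_1\le(1-\delta/4)u,\quad\Lambda_2-\Lambda_3\ge(1-\delta)\kappa\lambda u\big\}$$
has negligible complement under $\mathsf V\otimes\tilde J$. By (15), the same holds under $\mathsf K\otimes\tilde J$.

**The case $Y'\in\mathcal D$.** If $h>u$, then $J(Y,\mathcal D)<e^{-u}$. The bound on $\Lambda_1$ gives
$$(\mathsf K\otimes\tilde J)(h>u,\ Y'\in\mathcal D,\ \mathcal G)\le e^{-\delta u/4},$$
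which is negligible.

**The case $Y'\notin\mathcal D$.** By the definitions, $f(Y)=e^{\Lambda_3-\Lambda_2}\,\mathsf W(Y')/\mathsf V'(Y')$. Therefore
$$(\mathsf W\otimes\tilde J)(Y'\notin\mathcal D,\ \mathcal G)=\mathbb E_{\mathsf V\otimes\tilde J}\big[f(Y);\,Y'\notin\mathcal D,\ \mathcal G\big]\le e^{-(1-\delta)\kappa\lambda u}\,\mathsf W(\mathcal D^c).$$
By (15), replacing $\mathsf W$ with $\mathsf K$ on the left costs a factor of at most $e^{2T\delta}/\bar\mu$. Adding the two cases and $\mathcal G^c$ proves the lemma. ∎

### 5.4 Completing the proof

Average Lemma 10 over $(k,G)$ using (8). Since $\epsilon/\bar\mu=O(1)$ and $\lambda u_1=\sqrt L$, the probability $\Pr(h>u_1)$ is negligible. Lemma 7 and (9) then give
$$\lambda\,\mathbb E[h;h>u_1]\le o(1)+O(L^4)\sqrt{\Pr(h>u_1)}=o(1).$$
We also have
$$\mathbb Eh\le u_0+\int_{u_0}^{u_1}\Pr(h>u)\,du+\mathbb E[h;h>u_1].$$
Integrating the bound of Lemma 10 and using $\bar\mu\le2\Gamma$, we obtain
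$$\lambda\bar\mu\,\mathbb Eh\le2\delta\Gamma+\frac{e^{2T\delta}}{(1-\delta)\kappa}\,\epsilon+o(\Gamma).$$
Comparison with (14) gives
$$\liminf\frac\epsilon\Gamma\ge\kappa(1-\delta)e^{-2T\delta}\Big(\frac{\alpha_Be^{-\delta}}T-2\delta\Big).$$
Letting $B\to\infty$ and $\delta\downarrow0$ gives $\liminf\epsilon/\Gamma\ge\kappa/T$.

Finally, if $n\rho^3\to0$, Lemma 4(c) gives $nE(R)=L^2/2+o(1)$, so $\Gamma\sim\bar\Phi(\sqrt TL)$. This completes the proof of Theorem 2. ∎

## 6. Remaining questions

Two constants are not determined here. One is the leading constant in Theorem 2 for channels in which no output is reachable from every input. The other is the leading constant in Theorem 3, where the bounds at capacity differ by the factor $\sqrt{T/(T-1)}$.

## References

1. S.-H. Lee, V. Y. F. Tan and A. Khisti, Exact moderate deviation asymptotics in streaming data transmission, arXiv:1604.06848.
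2. S.-H. Lee, V. Y. F. Tan and A. Khisti, Streaming data transmission in the moderate deviations and central limit regimes, arXiv:1512.06298.
3. Y. Altuğ and A. B. Wagner, Moderate deviations in channel coding, *IEEE Trans. Inf. Theory* 60 (2014).
4. Y. Polyanskiy and S. Verdú, Channel dispersion and moderate deviations limits for memoryless channels, *Proc. Allerton Conf.* (2010).
5. A. Sahai, Why do block length and delay behave differently if feedback is present?, *IEEE Trans. Inf. Theory* 54 (2008).
6. H. Palaiyanur and A. Sahai, On Haroutunian's exponent for parallel channels and an application to fixed-delay codes without feedback, *IEEE Trans. Inf. Theory* 61 (2015).
7. P.-W. Su, Y.-C. Huang, S.-C. Lin, I-H. Wang and C.-C. Wang, Random linear streaming codes in the finite memory length and decoding deadline regime, Part I: Exact analysis, *IEEE Trans. Inf. Theory* 68 (2022).
8. R. Ahlswede, P. Gács and J. Körner, Bounds on conditional probabilities with applications in multi-user communication, *Z. Wahrsch. Verw. Gebiete* 34 (1976).
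9. J. Liu, R. van Handel and S. Verdú, Second-order converses via reverse hypercontractivity, *Math. Stat. Learn.* 2 (2019).
10. E. Martinian and C.-E. W. Sundberg, Burst erasure correction codes with low decoding delay, *IEEE Trans. Inf. Theory* 50 (2004).
11. Y. Polyanskiy, H. V. Poor and S. Verdú, Feedback in the non-asymptotic regime, *IEEE Trans. Inf. Theory* 57 (2011).
12. M. X. Cao and M. Tomamichel, Comments on "Channel coding rate in the finite blocklength regime": On the quadratic decaying property of the information rate function, arXiv:2208.12945.
13. A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, *J. Amer. Math. Soc.* 9 (1996).
14. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press (1998), Chapters 3 and 7.
15. M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, *Publ. Math. IHÉS* 81 (1995).
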